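\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Data}{\textup{\textbf{(Data)}}}
\newcommand{\EXP}{\textup{\textbf{(EXP)}}}
\newcommand{\BST}{\textup{\textbf{(BST)}}}
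\newcommand{\Green}{\textup{\textbf{(Green)}}}
\newcommand{\NonDirichlet}{\textup{\textbf{(Non-Dirichlet)}}}

\title[A short proof of quantum ergodicity for quantum graphs]{A short proof of
quantum ergodicity for expanding quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anantharaman, Ingremeau, Sabri and Winn proved quantum ergodicity for large
expanding quantum graphs with few short cycles, at energies where the limiting
quantum tree has well-behaved absolutely continuous spectrum. We give a short,
self-contained proof of their theorem, both for multiplication operators and for
integral operators. To each branch of the universal cover we attach the mean
value of the observable in the decaying solution on that branch. These mean
values form a bounded, almost harmonic function, which expansion forces to be
almost constant. The proof also gives a power rate in the imaginary part of the
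spectral parameter, and it needs neither symmetric potentials nor real
eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

Quantum graphs have served as models of quantum chaos since the work of Kottos
and Smilansky \cite{KS}. A basic question about such a model is whether most of
its eigenfunctions spread over the whole space, as they do at high frequency on
a compact manifold with ergodic geodesic flow \cite{Sh,Zel,CdV}. For a single
quantum graph the answer is in general negative \cite{CdV15}. One may then keep
the energy in a bounded window and let the graph grow.

For discrete graphs this point of view goes back to Anantharaman and Le Masson
\cite{ALM}, who treated regular expanders; see also \cite{A}. Anantharaman and
Sabri \cite{AS} extended their result to Schr\"odinger operators on irregular
expanders that converge to a random tree, under a quantitative form of absolute
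continuity for the spectrum of the limit. For quantum graphs, the regular
equilateral case is due to Ingremeau, Sabri and Winn \cite{ISW}, and the general
case to Anantharaman, Ingremeau, Sabri and Winn \cite{AISW}. The purpose of this
paper is to give a short proof of the theorem of \cite{AISW}.

That theorem concerns the eigenfunctions $\psi_j$ of a large quantum graph whose
eigenvalues $\lambda_j$ lie in a fixed interval. It says that for most $j$, when
tested against a bounded function, the measure $|\psi_j(x)|^2\,\dd x$ is close
to the probability measure proportional to
$\Im G^{\lambda_j+\ii\eta}(x,x)\,\dd x$. Here $G^z$ is the Green function of the
universal cover and $\eta>0$ is small. The proof in \cite{AISW} first passes to
a discrete variance built from non-backtracking eigenfunctions. It bounds this
variance by contour integration, and then establishes contraction estimates for
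high powers of a transfer operator twisted by phases. We stay on the metric
graph, and in place of the contraction estimates we apply one quadratic identity
to one bounded function.

The proof has three steps. Let $K$ be the observable and $z=\lambda+\ii\eta$.
\begin{enumerate}[(1)]
\item Each bond $b$ of the cover is the start of a branch, which carries a
square-integrable solution $u_b$ of $Hu=zu$. We consider
\[
h(b)=\frac{\langle u_b,Ku_b\rangle}{\|u_b\|^2},
\]
and also its bilinear analogue. This function is bounded by $\|K\|$. For small
$\eta$, nearly all the mass of $u_b$ is far from $b$, so $h(b)$ is nearly a
convex combination of the values of $h$ on the successors of $b$. Summing the
variances of these combinations over the finite graph, we find that $h$ hardly
changes from a bond to the next (Section~\ref{sec:branches}).
\item By expansion, $h$ is almost constant and its bilinear analogue almost
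vanishes (Section~\ref{sec:gap}).
\item Away from $x$, the function $G^z(\cdot,x)$ is a combination of the $u_b$.
So step (2) evaluates $\eta\Tr(K^*\,\Im g\,K\,\Im g)$, where $g$ is the resolvent
of the finite graph (Section~\ref{sec:HS}). This trace dominates the matrix
elements that we want to estimate (Section~\ref{sec:end}).
\end{enumerate}
The hypotheses on the limiting tree serve to compare the finite graph with its
cover and to bound moments of Green functions. This is done in
Appendix~\ref{app}.

Several ingredients come from earlier work. Bounding matrix elements by a trace
with two resolvents is familiar from random matrix theory; see Cipolloni,
Erd\H{o}s and Schr\"oder \cite{CES}. Bordenave, Letrouit and Sabri \cite{BLS}
brought this approach to large discrete Schreier graphs, which need not look
like trees. To handle all bounded observables, they assume strong convergence of
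permutation representations and the rapid decay property, which are not
available under the hypotheses below. The tree identities of
Lemma~\ref{lem:tree} are known \cite{ASW,AC,AISW}, and we reprove them. The
weights and phases of Section~\ref{sec:branches} are, up to small errors and
conjugation, those of the transfer operators in \cite{AS,AISW}, whose Dirichlet
forms are also used there. Our treatment of the phases is a linear version of
the reasoning in \cite[\S9.4]{AISW}. The new element is the function $h$, which
is bounded and almost invariant from the outset, so that nothing has to be
iterated.

\section{Main results}

\subsection{Quantum graphs}
Let $(V,E)$ be a connected graph without loops or multiple edges, and let $d(v)$
be the degree of $v$. Let $B$ be the set of bonds, that is, of oriented edges. A
bond $b$ has origin $o_b$, terminus $t_b$ and reverse $\hat b$. We write
$b\to b'$ if $o_{b'}=t_b$ and $b'\neq\hat b$. The set of non-backtracking paths
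$b_1\to\dots\to b_k$ is denoted by $\mathrm B_k$.

A \emph{quantum graph} $\cQ$ is obtained by giving each edge a length, which
produces a metric graph $\cG$, and by choosing a real potential $W$ on $\cG$ and
real coupling constants $(\alpha_v)_{v\in V}$. We write $L_b$ for the length of
$b$, and $\psi_b$ for the restriction of a function $\psi$ to $b$, parametrized
by $[0,L_b]$. All our quantum graphs satisfy the following bounds, with the same
constants $D$, $\mathrm m$, $\mathrm M$.

\medskip

\Data{} For all $v$ and $b$, we have $3\le d(v)\le D$, $|\alpha_v|\le\mathrm M$
and $0<\mathrm m\le L_b\le\mathrm M$. The supremum norm and the Lipschitz
constant of $W_b$ are at most $\mathrm M$.

\medskip

The operator $H_\cQ\psi=-\psi''+W\psi$ acts on the continuous functions that are
$H^2$ on the edges, with square-summable norms, and satisfy
$\sum_{o_b=v}\psi_b'(0)=\alpha_v\psi(v)$ at every vertex. It is self-adjoint on
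$L^2(\cG)$, and its resolvent is compact when $\cQ$ is finite
\cite[Theorems 1.4.19 and 3.1.1]{BK}. Scalar products are linear in the second
variable.

\subsection{Solutions on edges and branches}
For $z\in\C$, let $S_{z,b}$ be the solution of $-\psi''+W_b\psi=z\psi$ with
$\psi(0)=0$ and $\psi'(0)=1$. We abbreviate $S_{z,b}(L_b)$ to $S_z(L_b)$. Its
zeros in $z$ are the Dirichlet eigenvalues of the edge.

On a quantum tree $\cT$, the \emph{branch} $\cT_b$ is the closed subtree made of
$b$ and of all that lies beyond $t_b$. For $\Im z>0$ there is a unique $H^2$
solution $u_b$ of $-u''+Wu=zu$ on $\cT_b$ that equals $1$ at $o_b$ and satisfies
the vertex conditions at the other vertices (see \S\ref{sec:tree}). Its
derivative at $o_b$ is the \emph{Weyl--Titchmarsh function} $R_b=R_b(z)$, written
$R_z^+(o_b)$ in \cite{AISW}.

\subsection{Main result}
Let $\cQ_N$ be a sequence of quantum graphs, where $\cQ_N$ has $N$ vertices. We
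write $V_N$, $B_N$, $\cG_N$ for its vertices, bonds and metric graph. Our
hypotheses are those of \cite{AISW}.

\medskip

\EXP{} Let $(P_NF)(v)=\frac1{d(v)}\sum_{w\sim v}F(w)$. For some $\beta>0$
independent of $N$, all eigenvalues of $P_N$ other than the simple eigenvalue $1$
have modulus at most $1-\beta$.

\medskip

\BST{} For each $r$, the combinatorial ball of radius $r$ about $v$ is a tree for
all but $o(N)$ of the vertices $v\in V_N$.

\medskip

We also assume that $\cQ_N$ has a Benjamini--Schramm limit $\mathbb P$. This
means that the law of $\cQ_N$, rooted at a uniformly random point of $\cG_N$,
converges weakly to $\mathbb P$ for the local topology of \cite[\S3]{BSQG}. By
\BST{}, the measure $\mathbb P$ is carried by trees.

We use just one property of this topology. Call two quantum graphs
\emph{$r$-close} at vertices $v,v'$ if there is an isomorphism between the
combinatorial balls of radius $2r$ about $v$ and $v'$ which sends $v$ to $v'$ and
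changes lengths, coupling constants and potentials by at most $1/r$. Potentials
are compared in supremum norm, corresponding edges being identified by affine
maps. If a sequence of rooted graphs converges, then for each $r$ its terms are
eventually $r$-close to the limit, by isomorphisms that match the edges carrying
the roots.

The last two hypotheses concern a bounded open interval $I_1$.

\medskip

\Green{} Let $b$ be a bond carrying the root of the limiting tree. For every
$s>0$,
\[
\sup_{\lambda\in I_1,\ 0<\eta<1}\mathbb E_{\mathbb P}
\left[|\Im R_b(\lambda+\ii\eta)|^{-s}+|\Im R_{\hat b}(\lambda+\ii\eta)|^{-s}\right]<\infty .
\]

\NonDirichlet{} We have $S_\lambda(L_b)\ne0$ for all $\lambda\in I_1$, all $N$
and all $b\in B_N$.

\medskip

Let $\pi:\cT_N\to\cG_N$ be the universal cover, equipped with the lifted data,
and let $\tilde x$ denote any lift of $x$. We write $g^z$ for the resolvent of
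$H_{\cQ_N}$ and $G^z$ for the resolvent on $\cT_N$, and we use the same letters
for their kernels. Let $(\psi_j)$ be any orthonormal basis of eigenfunctions of
$H_{\cQ_N}$, with eigenvalues $\lambda_j$. Let $\mathbf N_N(I)$ be the number of
$j$ with $\lambda_j\in I$. The dependence on $N$ is often left out of the
notation.

\begin{thm}\label{thm:main}
Assume \Data{}, \EXP{}, \BST{}, \Green{} and \NonDirichlet{}. Let $I$ be an
interval of positive length with $\overline I\subset I_1$. Let
$f_N\in L^\infty(\cG_N)$ satisfy $\|f_N\|_\infty\le1$, and set
\[
\langle f_N\rangle_z=\frac{\int_{\cG_N}f_N(x)\Im G^z(\tilde x,\tilde x)\,\dd x}
{\int_{\cG_N}\Im G^z(\tilde x,\tilde x)\,\dd x}.
\]
Then there are $C,\varepsilon>0$ such that, for all $\eta\in(0,1)$,
\begin{equation}\label{eq:main}
\limsup_{N\to\infty}\frac1{\mathbf N_N(I)}\sum_{\lambda_j\in I}
\left|\langle\psi_j,f_N\psi_j\rangle-\langle f_N\rangle_{\lambda_j+\ii\eta}\right|
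\le C\eta^\varepsilon .
\end{equation}
In particular, the left-hand side tends to $0$ as $\eta\downarrow0$.
\end{thm}

\subsubsection*{Integral operators}
Fix $k\geq1$. For each $p=(b_1,\dots,b_k)\in\mathrm B_k$, let $\cK_p$ be a
measurable function on $[0,L_{b_1}]\times[0,L_{b_k}]$. Lift $p$ to $\cT_N$, and
let $x_p(s)$ and $y_p(t)$ be the points with coordinates $s$ and $t$ on the first
and the last bond of the lift. We set
\begin{align*}
\langle\psi,\cK\psi\rangle&=\sum_{p\in\mathrm B_k}\iint\cK_p(s,t)\,
\overline{\psi_{b_1}(s)}\,\psi_{b_k}(t)\,\dd s\,\dd t,\\
\langle\cK\rangle_z&=\frac{\sum_{p\in\mathrm B_k}\iint\cK_p(s,t)
\Im G^z(x_p(s),y_p(t))\,\dd s\,\dd t}{\int_{\cG_N}\Im G^z(\tilde x,\tilde x)\,\dd x}.
\end{align*}

\begin{thm}\label{thm:integral}
Under the same hypotheses, \eqref{eq:main} holds with $f_N$ replaced by any
sequence $\cK_N$ of such operators with $k$ fixed and $|\cK_{N,p}|\le1$.
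\end{thm}

\begin{rem}
These statements contain Theorems 2.1 and 2.3 of \cite{AISW}. The conclusion is
written there as $\lim_{\eta\downarrow0}\lim_{N\to\infty}(\cdots)=0$, where the
inner limit is to be read as an upper limit, as in the proof given there. That
paper also takes the potentials symmetric on each edge and the eigenfunctions
real, and it gives no rate in $\eta$. Examples satisfying the hypotheses can be
found in \cite[\S2.4]{AISW}.
\end{rem}

\section{Preliminary constructions and notation}

Fix a compact interval $J\subset I_1$ whose interior contains $\overline I$. From
now on,
\[
z=\lambda+\ii\eta\in\Omega:=J+\ii(0,1),
\]
and we usually drop $z$ from the notation. The letters $C$ and $c$ denote
positive constants that do not depend on $N$, on $z$, or on the points and bonds
considered.

\subsection{Estimates on an edge}
The equation $-\psi''+W_b\psi=z\psi$ bounds $\|\psi''\|_{L^2}$ by
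$C\|\psi\|_{L^2}$. Hence its solutions satisfy
\begin{equation}\label{eq:edgelow}
|\psi(0)|^2\le C\int_0^{L_b}|\psi|^2 .
\end{equation}
The next lemma is the only place where \NonDirichlet{} enters.

\begin{lem}\label{lem:edge}
Let $b\in B_N$. If $\psi$ is continuous and solves
$-\psi''+(W_b-z)\psi=\xi\delta_x$ on $(0,L_b)$, with $\xi\in\C$, then
\begin{equation}\label{eq:edge}
\|\psi\|_\infty+\|\psi'\|_\infty\le C\big(|\psi(0)|+|\psi(L_b)|+|\xi|\big).
\end{equation}
Moreover, $c\le|S_z(L_b)|\le C$ and $|\Im S_z(L_b)|\le C\eta$.
\end{lem}

\begin{proof}
Let $\ell$ be the piecewise affine function with the same end values as $\psi$
and with $-\ell''=\xi\delta_x$. If $H_b$ is the Dirichlet operator of the edge,
then $(H_b-z)(\psi-\ell)=(z-W_b)\ell$. The spectrum of $H_b$ avoids $I_1$, so its
distance to $z$ is at least $c$. Thus $\|\psi-\ell\|_{L^2}\le C\|\ell\|_\infty$.
The equation gives the same bound in $H^2$, and \eqref{eq:edge} follows. Taking
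$\psi=S_{z,b}$ gives $|S_z(L_b)|\geq c$. Finally, Gr\"onwall's lemma gives
$|S_{z,b}|\le C$ and $|S_{z,b}-S_{\lambda,b}|\le C\eta$, and $S_{\lambda,b}$ is
real.
\end{proof}

\subsection{The Green function on a quantum graph}
Let $\cQ$ be any quantum graph satisfying \Data{}. Let $H^1(\cG)$ be the space of
continuous functions $\psi$ with $\psi,\psi'\in L^2(\cG)$. The form of $H_\cQ-z$
is
\[
q(\varphi,\psi)=\int_\cG\big(\overline{\varphi'}\psi'+(W-z)\overline\varphi\psi\big)
+\sum_{v\in V}\alpha_v\overline{\varphi(v)}\psi(v),\qquad\varphi,\psi\in H^1(\cG).
\]
On each edge, $\sup|\psi|^2\le\delta\|\psi'\|^2+C_\delta\|\psi\|^2$ for any
$\delta>0$. So $\Re q(\psi,\psi)\geq\frac12\|\psi'\|^2-C\|\psi\|^2$. Since
$\Im q(\psi,\psi)=-\eta\|\psi\|^2$, we obtain
\begin{equation}\label{eq:coercive}
\|\psi\|_{H^1}^2\le C\eta^{-1}|q(\psi,\psi)|.
\end{equation}
By the Lax--Milgram theorem, for each $x\in\cG$ there is a unique
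$G_x\in H^1(\cG)$ such that
\begin{equation}\label{eq:green}
q(\varphi,G_x)=\overline{\varphi(x)}\quad\text{for all }\varphi\in H^1(\cG),
\qquad\text{and}\qquad\|G_x\|_{H^1}\le C/\eta .
\end{equation}
The function $G(y,x)=G_x(y)$ is the kernel of the resolvent. Taking
$\varphi=\overline{G_y}$ shows that it is symmetric. The resolvent identity gives
\begin{equation}\label{eq:ward}
\Im G(x,y)=\eta\langle G_x,G_y\rangle,\qquad\partial_zG(x,y)=\int_\cG G_xG_y .
\end{equation}
In particular $\Im G(x,x)>0$. Integrating by parts in \eqref{eq:green}, we get for
vertices $v,w$
\begin{equation}\label{eq:vertex}
\alpha_vG_w(v)-\sum_{o_b=v}(G_w)_b'(0)=\delta_{v,w}.
\end{equation}
For $\cQ_N$ we write $g_x$ in place of $G_x$. By \eqref{eq:green},
\begin{equation}\label{eq:gHS}
\sum_j|\lambda_j-z|^{-2}=\|g\|_{\mathrm{HS}}^2=\int_{\cG_N}\|g_x\|^2\,\dd x\le CN\eta^{-2}.
\end{equation}

\subsection{The Green function on a quantum tree}\label{sec:tree}
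On a tree, put
\[
\Gamma_v=G(v,v),\qquad u_b=\frac{\mathbf 1_{\cT_b}G_{o_b}}{\Gamma_{o_b}},\qquad
\zeta_b=u_b(t_b),\qquad\rho_b=\eta\|u_b\|^2 .
\]
Thus $u_b$ is the solution introduced earlier, extended by zero. For its
uniqueness, note that a solution on $\cT_b$ which vanishes at $o_b$ extends by
zero to a function $\varphi\in H^1$ with $q(\varphi,\varphi)=0$. Then $\varphi=0$
by \eqref{eq:coercive}.

\begin{lem}\label{lem:tree}
Let $b$ be a bond of a quantum tree, going from $v$ to $w$.
\begin{enumerate}[\rm(i)]
\item If $x\notin\cT_b\setminus\{v\}$, then $G_x=G(v,x)\,u_b$ on $\cT_b$. In
particular, if $b\to b'$, then $u_b=\zeta_bu_{b'}$ on $\cT_{b'}$.
\item We have $\Im R_b=\rho_b$ and $\Gamma_v^{-1}=\alpha_v-\sum_{o_a=v}R_a$.
\item We have $\zeta_b\neq0$, and
\begin{equation}\label{eq:zeta}
\Gamma_v\zeta_b=\Gamma_w\zeta_{\hat b},\qquad
\frac1{\zeta_b}-\zeta_{\hat b}=\frac{S_z(L_b)}{\Gamma_w}.
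\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $G_x-G(v,x)u_b$ is a solution on $\cT_b$ and vanishes at $v$.

(ii) For the first identity, integrate $\overline{u_b}(-u_b''+(W-z)u_b)=0$ by
parts over $\cT_b$ and take imaginary parts. The second is \eqref{eq:vertex} for
$G_v$ at $v$.

(iii) Both sides of the first identity equal $G(v,w)$. Let
$\varphi=G_w-\zeta_bG_v$. By (i), $\varphi$ vanishes on $\cT_a$ for every bond
$a\ne b$ with origin $v$. So $\varphi(v)=0$, and \eqref{eq:vertex} gives
$\varphi_b'(0)=\zeta_b$. Hence $\varphi_b=\zeta_bS_{z,b}$. At $w$ this reads
$\Gamma_w(1-\zeta_b\zeta_{\hat b})=\zeta_bS_z(L_b)$. As $\Gamma_w\ne0$, it follows
that $\zeta_b\neq0$, and we may divide by $\Gamma_w\zeta_b$.
\end{proof}

From now on, $G$, $\Gamma_v$, $u_b$, $\zeta_b$, $R_b$ and $\rho_b$ refer to
$\cT_N$ unless stated otherwise. A function of a vertex or a bond of $\cT_N$ that
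is invariant under deck transformations is viewed as a function on $V_N$ or
$B_N$.

\subsection{Operators on graphs}
We treat the two theorems together. Fix $k\geq1$. For $x$ inside an edge of
$\cT_N$, let $\Lambda_x$ be the subtree covered by the non-backtracking paths of
at most $k$ bonds that start with this edge. Let $\sigma_x$ be the sum of the
Dirac mass at $x$ and Lebesgue measure on $\Lambda_x$. Its total mass is at most
$C$. For a function $F(x,y)$ invariant under the diagonal action of the deck
group, set
\[
\Av[F]=\frac1N\int_{\cG_N}\int F(\tilde x,y)\,\dd\sigma_{\tilde x}(y)\,\dd x .
\]
Reversing paths shows that $\Av$ is unchanged when $x$ and $y$ are exchanged. The
same holds for the measure $\dd\sigma_x(y)\,\dd x$ on $\cT_N\times\cT_N$.

An \emph{observable} is a real Borel function $K(x,y)$, invariant under the deck
group, which may depend on $N$ and $z$ but is bounded uniformly in both. The
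formula
\[
(K\varphi)(x)=\int K(x,y)\varphi(y)\,\dd\sigma_x(y)
\]
defines an operator on $L^2(\cT_N)$. Applied to lifted functions, it also defines
an operator on $L^2(\cG_N)$. By symmetry and the Cauchy--Schwarz inequality, both
operators have norm at most $C$, and their adjoints have kernel $K(y,x)$. The
identity is the observable $\Id(x,y)=\mathbf 1_{x=y}$. We put
\[
Z_N(z)=\Av[\Id\cdot\Im G]=\frac1N\int_{\cG_N}\Im G(\tilde x,\tilde x)\,\dd x,
\qquad\langle K\rangle_z=\frac{\Av[K\Im G]}{Z_N(z)} .
\]

By linearity we may take $f_N$ and $\cK_N$ real in our theorems. Then $f_N$
corresponds to the observable $f_N(\pi x)\mathbf 1_{x=y}$. The operator $\cK_N$
corresponds to the observable that vanishes on the diagonal and equals
$\sum\cK_{N,p}(s,t)$ off it, where the sum runs over the lifted paths $p$ with
$x_p(s)=x$ and $y_p(t)=y$. There is at most one such path if $k\geq2$, and there
are at most two if $k=1$. In each case the matrix elements and the averages
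$\langle\cdot\rangle_z$ agree with those defined before. So it suffices to prove
\eqref{eq:main} for an observable $K$ that does not depend on $z$.

\begin{lem}\label{lem:lip}
For such an observable, $|\langle K\rangle_z|\le C$ and
$|\partial_\lambda\langle K\rangle_z|\le C/\eta$.
\end{lem}

\begin{proof}
By \eqref{eq:ward}, both $|\Im G(x,y)|$ and $\eta|\partial_\lambda G(x,y)|$ are at
most
\[
\eta\|G_x\|\|G_y\|\le\tfrac12\big(\Im G(x,x)+\Im G(y,y)\big).
\]
By the symmetry of $\Av$, it follows that
$|\Av[K\Im G]|+\eta|\partial_\lambda\Av[K\Im G]|\le CZ_N(z)$. Apply this to $K$
and to $\Id$, and differentiate the quotient.
\end{proof}

The next lemma lets us compute traces on the cover. It is proved in
\S\ref{app:bst}.

\begin{lem}\label{lem:transfer}
Let $K$ be an observable and fix $z\in\Omega$. As $N\to\infty$,
\begin{align}
\frac1N\Tr\Im g&=Z_N(z)+o(1),\label{eq:tr1}\\
\frac1N\Tr(K^*\,\Im g\,K\,\Im g)&=
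\Av\big[K(x,y)\langle\Im G_x,K\Im G_y\rangle\big]+o(1).\label{eq:tr2}
\end{align}
\end{lem}

\subsection{Notation for the remainders}
For a family $X=(X_{N,z})$ of functions on $B_N$, let
\[
\mathbf E_z(X)=\limsup_{N\to\infty}\frac1N\sum_{b\in B_N}|X_{N,z}(b)| .
\]

\begin{defa}
The family $X$ is \emph{moderate} if $\sup_{z\in\Omega}\mathbf E_z(|X|^s)<\infty$
for every $s>0$. It is \emph{negligible} if it is moderate and there are
$C,\varepsilon>0$ such that $\mathbf E_z(X)\le C\eta^\varepsilon$ for all
$z\in\Omega$. We write $X\approx Y$ when $X-Y$ is negligible.
\end{defa}

We use the following rules without further comment.
\begin{itemize}
\item Both classes are stable under sums, products and domination. Uniformly
bounded families are moderate, and $\eta X$ is negligible if $X$ is moderate.
\item A relation $\approx$ may be multiplied by a moderate family, because
$\mathbf E_z(XY)^2\le\mathbf E_z(Y)\,\mathbf E_z(X^2Y)$.
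\item $X$ is negligible if and only if $X^2$ is, by the previous rule and the
inequality $\mathbf E_z(X)^2\le D\,\mathbf E_z(X^2)$.
\item Since degrees are bounded, both classes are preserved when $X(b)$ is
replaced by the maximum of $|X|$ over the bonds within a fixed distance of $b$.
\end{itemize}
Accordingly, a quantity involving vertices, bonds or points of $\cT_N$ within a
fixed distance of $b$ is called moderate, or negligible, if the supremum of its
modulus over these arguments is so.

The hypothesis \Green{} is used through the next lemma, proved in
\S\ref{app:green}.

\begin{lem}\label{lem:moderate}
The quantities $\rho_b^{\pm1}$, $\zeta_b^{\pm1}$, $\Gamma_v^{\pm1}$ and
$(\Im\Gamma_v)^{-1}$ are moderate. So are $u_b(x)$ and $G(x,y)$, for $x$ and $y$
within any fixed distance of $b$.
\end{lem}

\section{Mean values on the branches}\label{sec:branches}

Let $K$ be an observable. We consider two cases at once. In the \emph{Hermitian
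case}, $\xi^\sharp$ stands for $\overline\xi$, and in the \emph{bilinear case} it
stands for $\xi$. Define
\[
[\varphi,\psi]=\eta\int_{\cT_N}\varphi^\sharp\,K\psi,\qquad
h(b)=\frac{[u_b,u_b]}{\rho_b},\qquad
\theta_b=\frac{\zeta_b^\sharp}{\overline{\zeta_b}} .
\]
Then $|h|\le\|K\|\le C$ and $|\theta_b|=1$. In the Hermitian case $\theta_b=1$,
and if moreover $K=\Id$ then $h=1$.

Let $\Lambda\subset\cT_N$ be a finite connected union of closed edges, and let
$\partial\Lambda$ be the set of bonds that start in $\Lambda$ and are not
contained in it. The branches $\cT_a$, $a\in\partial\Lambda$, have disjoint
interiors and cover the rest of the tree. Let $\Lambda'$ be the union of
$\Lambda$ and the first $k$ generations of edges in these branches.

\begin{lem}\label{lem:split}
Let $\varphi,\psi\in L^2(\cT_N)$. Suppose that for each $a\in\partial\Lambda$
there are numbers $\xi_a,\xi_a'$ such that $\varphi=\xi_au_a$ and
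$\psi=\xi_a'u_a$ almost everywhere on $\cT_a$. Then
\[
\Big|[\varphi,\psi]-\sum_{a\in\partial\Lambda}\xi_a^\sharp\xi_a'\,\rho_ah(a)\Big|
\le C\eta\,\sup_{\Lambda'}|\varphi|\,\sup_{\Lambda'}|\psi| ,
\]
where $C$ also depends on the number of edges of $\Lambda$.
\end{lem}

\begin{proof}
Both terms on the left are integrals of $\eta\,\varphi(x)^\sharp K(x,y)\psi(y)$
against $\dd\sigma_x(y)\,\dd x$. The first is over all pairs $(x,y)$, and the
second over the pairs that lie in a common branch $\cT_a$. For any other pair with
$y\in\Lambda_x$, the segment from $x$ to $y$ meets $\Lambda$, so
$x,y\in\Lambda'$. These pairs form a set of measure at most $C$.
\end{proof}

\begin{prp}\label{prp:step}
For $b\to b'$, we have $h(b)\approx\theta_bh(b')$.
\end{prp}

\begin{proof}
Apply Lemma~\ref{lem:split} to $\varphi=\psi=u_b$, with $\Lambda$ the edge of
$b$. By Lemma~\ref{lem:tree}(i), the coefficients are $\zeta_b$ on the branches
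beyond $t_b$, and they are $0$ on the others. The error is negligible by
Lemma~\ref{lem:moderate}. Doing the same for $\Id$ in the Hermitian case, we
obtain
\begin{equation}\label{eq:harm1}
\rho_bh(b)\approx\theta_b|\zeta_b|^2\sum_{b':\,b\to b'}\rho_{b'}h(b'),\qquad
\rho_b\approx|\zeta_b|^2\sum_{b':\,b\to b'}\rho_{b'} .
\end{equation}
So, up to the phase, $h$ is almost harmonic for a non-backtracking walk. We now
write down an almost stationary measure for this walk. For $b\to b'$, set
\[
\omega(b,b')=|\Gamma_{t_b}|^2\rho_{\hat b}\,\rho_{b'},\qquad
\mu(b)=\sum_{a:\,a\to b}\omega(a,b)=|\Gamma_{o_b}|^2\rho_b\sum_{a:\,a\to b}\rho_{\hat a}.
\]
The quantities $\omega^{\pm1}$ and $\mu$ are moderate. Note that $a\to b$ if and
only if $\hat b\to\hat a$. The second relation in \eqref{eq:harm1} for $\hat b$,
together with $\Gamma_{t_b}\zeta_{\hat b}=\Gamma_{o_b}\zeta_b$, therefore gives
\[
\omega(b,b')\approx|\Gamma_{t_b}\zeta_{\hat b}|^2\rho_{b'}\sum_{a:\,a\to b}\rho_{\hat a}
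=\frac{\mu(b)}{\rho_b}\,|\zeta_b|^2\rho_{b'} .
\]
Multiplying \eqref{eq:harm1} by $\mu(b)/\rho_b$, we get
\[
\mu(b)h(b)\approx\theta_b\sum_{b':\,b\to b'}\omega(b,b')h(b'),\qquad
\mu(b)\approx\sum_{b':\,b\to b'}\omega(b,b').
\]
Expanding the square and using these two relations yields
\begin{equation}\label{eq:dirichlet}
\sum_{b':\,b\to b'}\omega(b,b')\,|h(b)-\theta_bh(b')|^2\approx
\sum_{b':\,b\to b'}\omega(b,b')\,|h(b')|^2-\mu(b)|h(b)|^2 .
\end{equation}
By the definition of $\mu$, the sum of the right-hand side over $b\in B_N$ is
exactly zero. The left-hand side is nonnegative and moderate, so it is
negligible. As $\omega^{-1}$ is moderate, $|h(b)-\theta_bh(b')|^2$ is negligible
too, and the proposition follows.
\end{proof}

\section{Spectral gap and phases}\label{sec:gap}

Expansion is used only in the following lemma.

\begin{lem}\label{lem:exp}
Let $F,F'$ be uniformly bounded families of functions on $V_N$ such that
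$F(o_b)\approx F'(t_b)$. Then there are uniformly bounded numbers
$\kappa=\kappa_{N,z}$ such that $F\approx\kappa\approx F'$.
\end{lem}

\begin{proof}
We work in $\ell^2(V_N,d)$, where $P_N$ is self-adjoint. Write $F=\kappa+F_0$ and
$F'=\kappa'+F_0'$, with $\kappa,\kappa'$ constant and $F_0,F_0'$ orthogonal to the
constants. By \EXP{},
\begin{align*}
\sum_{b\in B_N}|F(o_b)-F'(t_b)|^2
&=|B_N|\,|\kappa-\kappa'|^2+\|F_0\|^2+\|F_0'\|^2-2\Re\langle F_0,P_NF_0'\rangle\\
&\geq|B_N|\,|\kappa-\kappa'|^2+\beta\big(\|F_0\|^2+\|F_0'\|^2\big).
\end{align*}
Hence $\kappa-\kappa'$, $F_0$ and $F_0'$ are negligible.
\end{proof}

\begin{prp}\label{prp:const}
In the Hermitian case, $h\approx\kappa$ for some uniformly bounded numbers
$\kappa=\kappa_{N,z}$. In the bilinear case, $h\approx0$.
\end{prp}

\begin{proof}
Since degrees are at least $3$, two bonds with the same origin have a common
predecessor. By Proposition~\ref{prp:step}, the values of $h$ on them differ by a
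negligible amount. Let $h_0(v)$ be the mean of $h$ over the bonds with origin
$v$. Then
\begin{equation}\label{eq:h0}
h(b)\approx h_0(o_b)\qquad\text{and}\qquad h_0(o_b)\approx\theta_bh_0(t_b).
\end{equation}
In the Hermitian case $\theta_b=1$, and Lemma~\ref{lem:exp} concludes the proof.

In the bilinear case $\theta_b=\zeta_b/\overline{\zeta_b}$. Let $b$ go from $v$ to
$w$. Applying \eqref{eq:h0} to $b$ and to $\hat b$ gives
\[
\frac{h_0(v)}{\zeta_b}\approx\frac{h_0(w)}{\overline{\zeta_b}},\qquad
\zeta_{\hat b}\,h_0(v)\approx\overline{\zeta_{\hat b}}\,h_0(w).
\]
Subtracting and using \eqref{eq:zeta}, we find
\[
\frac{S_z(L_b)}{\Gamma_w}\,h_0(v)\approx
\frac{\overline{S_z(L_b)}}{\overline{\Gamma_w}}\,h_0(w).
\]
By Lemma~\ref{lem:edge}, $|S_z(L_b)|\geq c$ and
$\overline{S_z(L_b)}/S_z(L_b)=1+O(\eta)$. Therefore $h_0(v)\approx F'(w)$, where
$F'=h_0\Gamma/\overline\Gamma$ is a bounded function on $V_N$.
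Lemma~\ref{lem:exp} gives $h_0\approx h_0\Gamma/\overline\Gamma$, that is,
$h_0\Im\Gamma\approx0$. Since $(\Im\Gamma)^{-1}$ is moderate, $h_0\approx0$.
\end{proof}

\section{Estimating the Hilbert--Schmidt norm}\label{sec:HS}

\begin{prp}\label{prp:HS}
Let $K$ be an observable such that $\langle K\rangle_z=0$ for all $N$ and $z$.
There are $C,\varepsilon>0$ such that, for all $z\in\Omega$,
\[
\limsup_{N\to\infty}\frac\eta N\Tr(K^*\,\Im g\,K\,\Im g)\le C\eta^\varepsilon .
\]
\end{prp}

\begin{proof}
Let $y\in\Lambda_x$. By Lemma~\ref{lem:tree}(i), we may apply
Lemma~\ref{lem:split} to $G_x$ and $G_y$ with $\Lambda=\Lambda_x$. With
Lemma~\ref{lem:moderate}, this gives
\[
[G_x,G_y]\approx\sum_{a\in\partial\Lambda_x}G(o_a,x)^\sharp\,G(o_a,y)\,\rho_a\,h(a).
\]
For the observable $\Id$ in the Hermitian case, by \eqref{eq:ward}, the same
relation reads
\[
\Im G(x,y)\approx\sum_{a\in\partial\Lambda_x}\overline{G(o_a,x)}\,G(o_a,y)\,\rho_a .
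\]
The two cases of Proposition~\ref{prp:const} now show that
\[
\eta\int\overline{G_x}\,KG_y\approx\kappa\Im G(x,y),\qquad\eta\int G_x\,KG_y\approx0 .
\]
The kernel of $K$ is real, and
$2\Im\xi\,\Im\xi'=\Re(\overline\xi\xi')-\Re(\xi\xi')$. Hence
\begin{equation}\label{eq:key}
\eta\langle\Im G_x,K\Im G_y\rangle\approx\tfrac12(\Re\kappa)\Im G(x,y).
\end{equation}
Multiply by $K(x,y)$ and apply $\Av$. Since $\kappa$ does not depend on $x$ or
$y$, the right-hand side contributes $\frac12(\Re\kappa)\Av[K\Im G]=0$. The
negligible error contributes at most $C\eta^\varepsilon$ in the upper limit
$N\to\infty$. We conclude by \eqref{eq:tr2}.
\end{proof}

\section{End of the proof}\label{sec:end}

We first check that $I$ contains enough eigenvalues.

\begin{lem}\label{lem:count}
We have $\liminf_{N\to\infty}\mathbf N_N(I)/N>0$.
\end{lem}

\begin{proof}
Let $a\ne b$ be bonds of $\cT_N$ with the same origin $v$. For $x$ on $b$,
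\eqref{eq:ward} and Lemma~\ref{lem:tree}(i) give
$\Im G(x,x)=\eta\|G_x\|^2\geq\rho_a|G(v,x)|^2$. By \eqref{eq:edgelow},
\[
X(b):=\int_b\Im G(x,x)\,\dd x\geq c\rho_a|\Gamma_v|^2 ,
\]
so $1/X$ is moderate. Since $|B_N|^2\le\sum_bX(b)\sum_bX(b)^{-1}$, it follows that
$\liminf_NZ_N(z)\geq c$ for all $z\in\Omega$.

Fix $z_0\in\Omega$ and a compact interval $I'$ of positive length in the interior
of $I$. For $\lambda\in I'$ and $\lambda_j\notin I$, we have
$|\lambda_j-z|\geq c|\lambda_j-z_0|$. By \eqref{eq:tr1}, Fatou's lemma and
\eqref{eq:gHS} at $z_0$,
\[
c|I'|\le\liminf_{N\to\infty}\frac1N\sum_j\int_{I'}\frac{\eta\,\dd\lambda}{|\lambda_j-z|^2}
\le\pi\liminf_{N\to\infty}\frac{\mathbf N_N(I)}N+C\eta .
\]
Now let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:integral}]
Let $K$ be an observable that does not depend on $z$. By Lemma~\ref{lem:lip},
$K^z=K-\langle K\rangle_z\Id$ is an observable, and $\langle K^z\rangle_z=0$. Set
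\[
T_N(z)=\frac\eta N\Tr\big((K^z)^*\,\Im g\,K^z\,\Im g\big)
=\frac1N\sum_{j,l}\frac{\eta^3\,|\langle\psi_j,K^z\psi_l\rangle|^2}
{|\lambda_j-z|^2\,|\lambda_l-z|^2}.
\]
Fix $\eta\in(0,1)$. By \eqref{eq:gHS}, $T_N(z)\le C/\eta$. So Fatou's lemma and
Proposition~\ref{prp:HS} give
\begin{equation}\label{eq:int}
\limsup_{N\to\infty}\int_JT_N(\lambda+\ii\eta)\,\dd\lambda\le C\eta^\varepsilon .
\end{equation}

For $\lambda_j\in I$, let
$\Delta_j=|\langle\psi_j,K\psi_j\rangle-\langle K\rangle_{\lambda_j+\ii\eta}|$.
By Lemma~\ref{lem:lip}, $\Delta_j\le C$, and there is $\delta>0$ independent of
$N$, $j$ and $\eta$ such that $|\lambda-\lambda_j|\le\delta\eta\Delta_j$ implies
\[
\lambda\in J,\qquad|\lambda-\lambda_j|\le\eta,\qquad
|\langle\psi_j,K^z\psi_j\rangle|\geq\Delta_j/2 .
\]
On this interval, of length $2\delta\eta\Delta_j$, the term $(j,j)$ of $NT_N(z)$
is at least $\Delta_j^2/(16\eta)$. All terms being nonnegative, we deduce
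\[
\frac\delta{8N}\sum_{\lambda_j\in I}\Delta_j^3\le\int_JT_N(\lambda+\ii\eta)\,\dd\lambda .
\]
By H\"older's inequality, Lemma~\ref{lem:count} and \eqref{eq:int},
\[
\limsup_{N\to\infty}\frac1{\mathbf N_N(I)}\sum_{\lambda_j\in I}\Delta_j
\le\limsup_{N\to\infty}\bigg(\frac1{\mathbf N_N(I)}\sum_{\lambda_j\in I}\Delta_j^3\bigg)^{1/3}
\le C\eta^{\varepsilon/3}.\qedhere
\]
\end{proof}

\appendix

\section{Control of averaged Green functions}\label{app}

\subsection{Consequences of \protect\BST{}}\label{app:bst}
For fixed $z$, the Green function depends little on distant parts of the graph. A
result of this kind was obtained in \cite{BSQG}. The version we need follows from
the usual cut-off argument.

Let $\cQ$ and $\cQ'$ satisfy \Data{} and be $r$-close at $v,v'$. We identify the
two balls of radius $2r$. Let $\chi$ be the function that is affine on each edge
and equals $\min(1,(2-n/r)_+)$ at the vertices at combinatorial distance $n$ from
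$v$. It equals $1$ on the ball of radius $r$, vanishes outside the ball of radius
$2r$, and satisfies $|\chi'|\le C/r$.

\begin{lem}\label{lem:local}
Let $G$ and $G'$ be the Green functions of $\cQ$ and $\cQ'$. For $x$ in the ball
of radius $r$,
\[
\|\chi G_x-G_x'\|_{H^1(\cG')}\le C\eta^{-2}r^{-1}.
\]
This applies in particular when $\cQ'=\cQ$.
\end{lem}

\begin{proof}
Let $q'$ be the form of $\cQ'$ and let $\varphi\in H^1(\cG')$. On the ball, the
coefficients of $q$ and $q'$ differ by $O(1/r)$. Moving $\chi$ from one argument
of $q$ to the other produces only the term
$\int\chi'\,(\overline{\varphi'}\,G_x-\overline\varphi\,\partial G_x)$, where
$\partial$ is the derivative along the edges. Hence
\[
|q'(\varphi,\chi G_x)-q(\chi\varphi,G_x)|\le Cr^{-1}\|\varphi\|_{H^1}\|G_x\|_{H^1}
\le C(r\eta)^{-1}\|\varphi\|_{H^1}.
\]
But $q(\chi\varphi,G_x)=\overline{\varphi(x)}=q'(\varphi,G_x')$ by
\eqref{eq:green}. Take $\varphi=\chi G_x-G_x'$ and use \eqref{eq:coercive}.
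\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
We have $\Im g=\eta g^*g$, and the operators $K^*\Im g$ and $K\Im g$ are
Hilbert--Schmidt. Writing out the kernels and using the symmetry of $\Av$, we get
\[
\Tr\Im g=\int_{\cG_N}\Im g(x,x)\,\dd x,\qquad
\frac1N\Tr(K^*\,\Im g\,K\,\Im g)=\Av\big[K(x,y)\langle\Im g_{\pi x},K\Im g_{\pi y}\rangle\big].
\]
Fix $r>k$. Let $x\in\cT_N$ and $y\in\Lambda_x$. Suppose that the edge of $x$ has
an endpoint $v$ such that the ball of radius $3r+1$ about $\pi v$ is a tree. Then
$\pi$ identifies the balls of radius $3r$ about $v$ and $\pi v$. By
Lemma~\ref{lem:local}, both $g_{\pi x}$ and $G_x$ are within $C\eta^{-2}r^{-1}$ of
$\chi G_x$ in $H^1$, and likewise for $y$. Since $r>k$, the number
$\langle\chi\Im G_x,K\chi\Im G_y\rangle$ is the same on $\cT_N$ and on $\cG_N$.
Using \eqref{eq:green}, we obtain
\[
|g(\pi x,\pi x)-G(x,x)|+
\big|\langle\Im g_{\pi x},K\Im g_{\pi y}\rangle-\langle\Im G_x,K\Im G_y\rangle\big|
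\le C\eta^{-3}r^{-1}.
\]
By \BST{}, the remaining $x$ project to a set of measure $o(N)$, and for them the
left-hand side is at most $C\eta^{-2}$. Let $N\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection{Consequences of \protect\Green{}}\label{app:green}

\begin{proof}[Proof of Lemma~\ref{lem:moderate}]
We first show that $\rho_b^{-1}$ is moderate. Fix $z$ and $s$. To a rooted quantum
graph satisfying \Data{}, associate the number
$\Phi=\rho_b^{-s}+\rho_{\hat b}^{-s}$, where $b$ is a lift of the root edge to the
universal cover. The function $\Phi$ is bounded, since $\rho_b\geq c\eta$ by
\eqref{eq:edgelow}.

It is also continuous. Indeed, $r$-close graphs have $r$-close universal covers.
For two $r$-close trees, Lemma~\ref{lem:local} shows that the values of
$\Gamma_{o_b}$ differ by $O(\eta^{-2}r^{-1})$, and so do the values of
$\|G_{o_b}\|_{L^2(\cT_b)}$. It remains to recall that
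$\rho_b=\eta\|G_{o_b}\|^2_{L^2(\cT_b)}/|\Gamma_{o_b}|^2$, with
$\Gamma_{o_b}\neq0$.

By Benjamini--Schramm convergence,
\[
\lim_{N\to\infty}\frac1{|\cG_N|}\sum_{b\in B_N}L_b\,\rho_b^{-s}=\mathbb E_{\mathbb P}[\Phi],
\]
where $|\cG_N|\le CN$ is the total length. The measure $\mathbb P$ is carried by
trees and $\rho_b=\Im R_b$. So \Green{} bounds the right-hand side uniformly in
$z\in\Omega$, and $\rho_b^{-1}$ is moderate.

The other claims follow from pointwise inequalities. If $b\to b'$, then
Lemma~\ref{lem:tree} and \eqref{eq:edge} give
\[
|\zeta_b|^2\rho_{b'}\le\rho_b\le|R_b|\le C(1+|\zeta_b|).
\]
Hence $|\zeta_b|\le1+C\rho_{b'}^{-1}$. So $\zeta_b$, $R_b$ and $\rho_b$ are
moderate. By Lemma~\ref{lem:tree}(ii), $\Gamma_v^{-1}$ is moderate, and for
$o_b=v$ we have $|\Gamma_v|\le\rho_b^{-1}$ and $\Im\Gamma_v\geq|\Gamma_v|^2\rho_b$.
So $\Gamma_v$ and $(\Im\Gamma_v)^{-1}$ are moderate. Then $\zeta_b^{-1}$ is
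moderate by \eqref{eq:zeta}.

On the last bond of a path $b=b_1\to\dots\to b_n$, we have
$u_b=\zeta_{b_1}\cdots\zeta_{b_{n-1}}u_{b_n}$, and
$|u_{b_n}|\le C(1+|\zeta_{b_n}|)$ there by \eqref{eq:edge}. This proves the claim
for $u_b(x)$. If $v$ is a vertex and $y\in\cT_a$ with $o_a=v$, then
$G_y(v)=\Gamma_vu_a(y)$. So the values of $G_y$ at the vertices near $y$ are
moderate. Applying \eqref{eq:edge} to $G_y$ on each nearby edge, with $\xi=0$ or
$\xi=1$, proves the claim for $G(x,y)$.
\end{proof}

\end{document}
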